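# A short proof of the Kapouleas–McGrath doubling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapouleas and McGrath proved that a suitable family of Green's functions for the Jacobi operator of a nondegenerate minimal surface yields an embedded minimal doubling, and they computed its area. We give a short, self-contained proof with sharper error terms. It uses Schauder estimates, one contraction mapping, and Brouwer's theorem. The area formula follows from a single first-variation identity.

## 1. Introduction

### Statement

Let $\Sigma$ be a closed, connected, embedded, two-sided minimal surface in a Riemannian three-manifold $(N,g)$. Assume that its Jacobi operator
$$\mathcal L=\Delta+V,\qquad V=|A|^2+\operatorname{Ric}(\nu,\nu),$$
has trivial kernel. Near $\Sigma$ write $g=g_z+dz^2$, where $z$ is the signed distance to $\Sigma$. Near $p\in\Sigma$, let $x\in T_p\Sigma$ denote geodesic normal coordinates on $\Sigma$, and let $D_p(\rho)=\{|x|<\rho\}$.

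A *configuration* is a finite nonempty set $L\subset\Sigma$ with weights $\tau_p>0$ for $p\in L$. Put $\tau=\max\tau_p$ and $r=\operatorname{dist}(\cdot,L)$. The associated *linearized doubling (LD) solution* is
$$\varphi=\sum_{p\in L}\tau_pG_p,\qquad\text{where }\mathcal LG_p=2\pi\delta_p .$$
It is the only solution of $\mathcal L\varphi=0$ on $\Sigma\setminus L$ with $\varphi-\tau_p\log r$ bounded near each $p$.

Let $\mathcal V_L$ be the space of tuples $m=(m_p)_{p\in L}$ of affine functions on the planes $T_p\Sigma$, with norm $|m|=\max_p(|m_p(0)|+|\nabla m_p|)$. The *mismatch* $\mu\in\mathcal V_L$ consists of the 1-jets $\mu_p$ at $p$ of $\varphi-\tau_p\log(2r/\tau_p)$.

Fix $a\in(0,1/100]$ and a Hölder exponent $\beta\in(0,1)$. Call a configuration *admissible* if $\tau\le\tau_0$ and
$$\tau_p\ge\tau^{1+a},\qquad \operatorname{dist}(p,q)\ge\tau^a\ \ (p\ne q),\qquad \varphi\ge\tau^{3/2}\ \text{ on }\{r\ge\tau^{3a}\}. \tag{1}$$
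Here $\tau_0>0$ is a small constant depending only on $(N,g,\Sigma)$, $a$ and $\beta$. Put $\varepsilon=\tau^{2-9a}$.

**Theorem 1.** To each admissible configuration one can assign $\eta\in\mathcal V_L$, depending continuously on the configuration and satisfying $|\eta|\le\tau^{7/5}$, with the following property. If $\mu+\eta=0$, then $N$ contains a smooth, closed, connected, embedded minimal surface $\breve M$ such that:

1. Over $D_p(\sqrt\tau)$, the surface $\breve M$ is a perturbation of size at most $\varepsilon$ of the catenoid $|x|=\tau_p\cosh(z/\tau_p)$.
2. $\breve M$ is the union of two graphs over $\breve\Sigma=\Sigma\setminus\bigsqcup_p\breve D_p$. They meet only over $\partial\breve\Sigma$, where they join with vertical tangent planes. Each $\breve D_p$ is a smooth disc, and $D_p(\tau_p-\varepsilon)\subset\breve D_p\subset D_p(\tau_p+\varepsilon)$.
3. Over $\{r\ge\sqrt\tau\}$ the two graphs are perturbations of size at most $\varepsilon$ of $z=\pm\varphi$.
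4. $\breve M$ is diffeomorphic to the double of $\breve\Sigma$. In particular, if $\Sigma$ is orientable of genus $g_\Sigma$, then $\breve M$ has genus $2g_\Sigma-1+|L|$.
5. The area satisfies $\big|\,|\breve M|-2|\Sigma|+\pi\sum_p\tau_p^2\,\big|\le\sum_p\tau_p^{11/4}$. In particular $|\breve M|<2|\Sigma|$.

Sizes are measured in the scale-invariant $C^{2,\beta}$ norm of §2.

**Theorem 2 (the doubling theorem).** Let $B$ be a nonempty compact convex subset of a finite-dimensional vector space $\mathcal P$. Suppose we are given admissible configurations, with mismatches $\mu_\zeta$, and linear maps $Z_\zeta:\mathcal V_{L_\zeta}\to\mathcal P$, all depending continuously on $\zeta\in B$. Suppose that for every $\zeta\in B$,
$$\zeta-Z_\zeta\mu_\zeta\in\tfrac12B, \tag{2}$$
$$Z_\zeta m\in\tfrac12B\quad\text{whenever }|m|\le\tau(\zeta)^{7/5}. \tag{3}$$
Then for some $\zeta\in B$ there is a minimal surface $\breve M$ as in Theorem 1.

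*Proof from Theorem 1.* The continuous map $\zeta\mapsto\zeta-Z_\zeta(\mu_\zeta+\eta_\zeta)$ sends $B$ into $\frac12B+\frac12B=B$. By Brouwer's theorem it has a fixed point, at which $Z_\zeta(\mu_\zeta+\eta_\zeta)=0$. Here and throughout, as in [KM], the linear maps $Z_\zeta$ are understood to be isomorphisms, so $\mu_\zeta+\eta_\zeta=0$. ∎

Theorem 2 contains the main theorem of Kapouleas and McGrath [KM, Theorem A and Theorem 5.7]. We check this in §6.

One point in the comparison needs attention. The printed hypotheses [KM, Assumption 5.2] list (2) but no bound on $Z_\zeta$. The proof there does use such a bound: for its fixed point map to preserve $B$, the map $Z_\zeta$ must send errors of size $\tau^{1+\alpha/4}$ into $\frac12B$, where $\alpha$ is a small constant. Condition (3) is a weaker form of this tacit requirement. The Appendix shows that the statement is false if no such condition is imposed.

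### Previous work and what is new

Doubling by gluing began with Kapouleas and Yang [KY]. LD solutions and the mismatch are due to Kapouleas [K]. To my knowledge, the only previous proof of the general theorem is the original one [KM, §§2–5 and Appendices A–D]. Later applications, such as the generic doubling theorem of Chu and Stern [CS] and the work of Zhang [Z], rely on that proof. Related gluing arguments for particular configurations appear in [FPZ] and [QY].

The contribution of this paper is the proof. It is simpler in three ways.

- **The initial surface has no extra parameters.** We interpolate between upright catenoids and $\pm\varphi$ at radius $\sqrt\tau$, where all errors have size about $\tau^2$. One explicit Jacobi field replaces the tilt and elevation parameters of [KM]. No auxiliary obstruction spaces, or estimates for diffeomorphisms between initial surfaces, are needed.
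- **No curvature computation is needed.** The mean curvature estimates follow from Taylor's formula in the scale and the symmetry $x\mapsto-x$.
- **The area needs no cancellation of logarithmic terms.** The first variation along $z\partial_z$ reduces it to an integral concentrated at the waists.

Several ideas are borrowed. Treating first harmonics separately, and integrating the low modes from the waist, come from [K, KM]. Perturbing along a field that is vertical on the ends is familiar from the work of Mazzeo, Pacard and Pollack [MPP]. Using an approximate inverse, with the source term as the unknown, is standard in gauge theory [DK, §7.2]. We use no result of [KM], and take only standard linear elliptic theory from [GT].

## 2. The initial surface

Fix an admissible configuration and put
$$\Lambda=\tau^{-a},\qquad R=\sqrt\tau .$$
Then $\tau\le\Lambda\tau_p$, $\ |L|\le C\Lambda^2$, and $\varepsilon=\Lambda^9\tau^2$.

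**Throughout, $u\lesssim b$ and $u=O(b)$ mean $|u|\le C|\log\tau|^C\,b$,** where $C$ depends only on $(N,g,\Sigma)$, $a$ and $\beta$. When $\tau_0$ is small, such a factor is smaller than any fixed positive power of $\Lambda$.

### The surface

Let $\chi$ be a fixed smooth cutoff function of $r/R$, equal to $1$ for $r\le2R$ and to $0$ for $r\ge3R$. On $\Sigma\setminus\bigcup_p D_p(\tau_p)$ define
$$f=\chi\,\tau_p\operatorname{arccosh}(r/\tau_p)+(1-\chi)\varphi ,$$
where $p$ is the nearest point of $L$. Let $M$ be the double of this domain. Let $X:M\to N$ map its two *sheets* to the graphs $z=\pm f$.

The *neck* at $p$ is the part of $M$ near $p$ where $r\le4R$. It has coordinates $(s,\theta)$ defined by
$$x=\tau_p\cosh s\ \hat x,\qquad \hat x=(\cos\theta,\sin\theta),$$
where the sign of $s$ labels the sheet. Note that $|s|\le C|\log\tau|$. For $r\le2R$, the map $X$ is the catenoid $\tau_p(\cosh s\,\hat x,\,s)$, with Euclidean unit normal $n=(-\operatorname{sech}s\ \hat x,\ \tanh s)$. Thus $X$ is a smooth immersion.

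Let $\psi(s)$ be a fixed cutoff function equal to $0$ for $|s|\le\frac12$ and to $1$ for $|s|\ge1$. Extend it by $1$ to all of $M$. On the sheet $\pm$, set
$$\xi=(1-\psi)\,n\pm\psi\,\partial_z .$$
For a small function $\phi$ on $M$, define
$$\mathcal H(\phi)=r^2\cdot\big(\text{mean curvature of }X+\phi\,\xi\text{ in }(N,g)\big).$$
The sum is taken in the coordinates $(x,z)$. The sign is chosen so that the linearization has leading term $+\Delta$. Where $\psi=1$, the perturbed sheets are the graphs $z=\pm(f+\phi)$.

### Norms

Let $|u|_j(y)$ be the $C^{j,\beta}$ norm of $u$ on a ball of small fixed radius about $y$. On the necks we use the metric $ds^2+d\theta^2$. On $\Sigma\setminus L$, and on the sheets outside $\{|s|<\frac14\}$, we use $r(y)^{-2}g_0$. The two choices are uniformly equivalent where both apply.

We write $u=O_j(b)$ if $|u|_j\lesssim b$. For second-order operators, $\mathcal A=\mathcal B+O(b)$ means $|\mathcal Au-\mathcal Bu|_0\lesssim b\,|u|_2$.

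On a neck, let $E^{(1)}$ be the *first harmonic* of $E$, that is, its Fourier component along $\cos\theta$ and $\sin\theta$. Give $C^{0,\beta}(M)$ the norm
$$\|E\|=\sup_M|E|_0+\sup_{\text{necks}}\,(R/r)^{3/2}\,|E^{(1)}|_0 .$$

### The LD solution

Near $p$, applying $\mathcal L$ to $\log|x|-\frac14V(p)|x|^2\log|x|$ gives $2\pi\delta_p$ plus a $C^{0,\beta}$ function. So $G_p$ differs from this expression by a function that is bounded in $C^{2,\beta}$ uniformly in $p$, and whose 1-jet at $p$ depends continuously on $p$. In particular, $\mu$ depends continuously on the configuration.

Interior estimates give $|\nabla^jG_p|\le C_jd_p^{-j}(1+|\log d_p|)$, where $d_p=\operatorname{dist}(p,\cdot)$. Sum over $L$, and expand each $G_q$ with $q\ne p$ to first order at $p$. This gives
$$\varphi=O_2(\Lambda^2\tau)\quad(r\ge R),\qquad \varphi=\tau_p\log\frac{2r}{\tau_p}+\mu_p+O_2(\Lambda^4\tau r^2)\quad\Big(R\le r\le\frac1{4\Lambda}\Big). \tag{4}$$
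For $r\ge R$ we also have $\tau_p\operatorname{arccosh}(r/\tau_p)=\tau_p\log(2r/\tau_p)+O_2(\tau^3/r^2)$. Hence
$$f=\varphi-\chi\mu_p+O_2(\Lambda^4\tau^2),\qquad f=O_2(\Lambda^2\tau)\qquad(r\ge R). \tag{5}$$

For $m\in\mathcal V_L$, let $W(m)$ be the function on $M$ that equals $-r^2\mathcal L(\chi m_p)$ on both sheets for $r\ge R/2$ and vanishes for $r\le R/4$. In between, multiply $-r^2\mathcal L m_p$ by a fixed cutoff function of $r/R$. Let $\Delta_0$ be the Euclidean Laplacian in $x$. Near $p$,
$$r^2\mathcal L=r^2\Delta_0+O(r^2). \tag{6}$$
Since $\Delta_0m_p=0$, it follows that
$$W(m)=O_0\big(\tau\,(|m_p(0)|+R|\nabla m_p|)\big)\qquad(r\le R). \tag{7}$$

### The catenoid

Let $c(s)=\xi\cdot n$, which is bounded below by a positive constant. For the catenoid in the Euclidean metric, the linearization of $\mathcal H$ is
$$\mathcal Jv=(\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s)(c\,v).$$
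For $|s|\ge1$ we have $c=|\tanh s|$, $\ \partial_s=(\tanh s)\,r\partial_r$, and $\operatorname{sech}s=\tau_p/r$. Together with (6), this gives
$$\mathcal J=r^2\mathcal L+O(\tau^2/r^2+r^2)\qquad(|s|\ge1). \tag{8}$$

## 3. The mean curvature

**Lemma 3.**

(a) $\|\mathcal H(0)-W(\mu)\|\lesssim\Lambda^6\tau^2$.

(b) If $\sup|\phi|_2\le\Lambda^{10}\tau^2$, then
$$D\mathcal H(\phi)=\mathcal J+O(\Lambda^{12}r)\quad(r\le R),\qquad D\mathcal H(\phi)=r^2\mathcal L+O(\Lambda^2R)\quad(r\ge R).$$

*Proof.* Fix $y\in M$ and let $\lambda=r(y)$. Use coordinates $(x,z)$ centred at $p$ if $\lambda\le R$, and at the projection of $y$ to $\Sigma$ otherwise. Divide all lengths by $\lambda$. The metric becomes
$$g^\lambda=g_{ij}(\lambda x,\lambda z)\,dx^idx^j+dz^2=g_{\rm Euc}-2\lambda z\,A_{ij}(0)\,dx^idx^j+O(\lambda^2). \tag{9}$$
This family is smooth in $\lambda$ down to $\lambda=0$.

The mean curvature $F$ in the metric $g^\lambda$ is a smooth function of $\lambda$ and of the 2-jet of the immersion, and $\mathcal H=r^2F/\lambda$. Near $y$ the rescaled immersions are uniformly nondegenerate and uniformly bounded in $C^{2,\beta}$. So Taylor's formula applies to $F$ in Hölder norms, with uniform constants.

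*Proof of (b).* For $r\le R$, compare the linearization with its value at $\lambda=0$, $\phi=0$, which is $\mathcal J$. The difference is $O(r+|\phi|_2/r)$. This is $O(\Lambda^{12}r)$ because $\tau\le\Lambda r$.

For $r\ge R$, compare with the linearization at the graph $z=0$, which is $r^2\mathcal L$. The difference is $O(|f+\phi|_2/r)=O(\Lambda^2R)$.

*Proof of (a).* On the lower sheet, replace $z$ by $-z$. Write $F(\lambda,w)$ for the mean curvature of a graph $z=w(x)$. We use three facts:

- $F(\lambda,0)=0$, because $\Sigma$ is minimal.
- $D_wF(\lambda,0)$ is the rescaled Jacobi operator, and equals $\Delta_0+O(\lambda^2)$.
- $F(0,w)$ is odd in $w$.

For $w$ bounded in $C^{2,\beta}$, with norm $|w|$, Taylor's formula therefore gives
$$F(\lambda,w)=D_wF(\lambda,0)\,w+O(\lambda|w|^2+|w|^3), \tag{10}$$
$$F(\lambda,w)=F(0,w)+\lambda\,\partial_\lambda F(0,w)+O(\lambda^2|w|),\qquad \partial_\lambda F(0,w)=O(|w|^2). \tag{11}$$

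For $r\ge R$, apply (10) to $w=f/\lambda$ and use (5):
$$\mathcal H(0)=r^2\mathcal Lf+O_0\big(|f|_2^2+|f|_2^3/r^2\big)=W(\mu)+O_0(\Lambda^6\tau^2).$$

For $r\le R$ the surface is the catenoid, so $F$ vanishes at $\lambda=0$. Where $|s|\ge1$, apply (11), with $|w|\lesssim\tau/r$. It gives
$$\mathcal H(0)=r^2\,\partial_\lambda F|_{\lambda=0}+O_0(\tau r^2),\qquad r^2\,\partial_\lambda F|_{\lambda=0}=O_0(\tau^2).$$
Where $|s|\le1$ we have $r\le2\tau$, and the same formulas follow by expanding in $\lambda$ alone.

The catenoid and the first-order term in (9) are both invariant under $x\mapsto-x$. Hence $\partial_\lambda F|_{\lambda=0}$ is invariant under $\theta\mapsto\theta+\pi$, so it has no first harmonic. Thus, for $r\le R$,
$$|\mathcal H(0)|_0\lesssim\tau^2,\qquad|\mathcal H(0)^{(1)}|_0\lesssim\tau r^2=\tau^2(r/R)^2 .$$
Finally, $W(\mu)$ vanishes for $r\le R/4$, and is $O_0(\Lambda^2\tau^2)$ for $r\le R$ by (4) and (7). ∎

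## 4. An approximate inverse

**Lemma 4.** On each neck there is a linear map $E\mapsto v$ such that
$$\mathcal Jv=E,\qquad|v|_2\lesssim\|E\|,\qquad|v^{(1)}|_2\lesssim(r/R)^{3/2}\|E\|.$$

*Proof.* We solve for $w=cv$, splitting $E$ into three parts by Fourier mode in $\theta$. By Schauder estimates, it suffices to bound each part of $w$ in $L^2$ on every circle $s=\text{const}$.

*Mode 0.* Solve the ODE with $w(0)=w'(0)=0$. The homogeneous solutions $1-s\tanh s$ and $\tanh s$ have Wronskian $1$. Variation of parameters gives $|w|\le C(1+s^2)\|E\|\lesssim\|E\|$.

*Mode 1.* Take
$$w(s)=\operatorname{sech}s\int_0^s\cosh^2t\int_0^t\operatorname{sech}t'\,E^{(1)}(t')\,dt'\,dt .$$
Since $|E^{(1)}|\le(\tau_p\cosh s/R)^{3/2}\|E\|$, we get $|w|\le C(r/R)^{3/2}\|E\|$.

*Higher modes.* Here $\int w_\theta^2\,d\theta\ge4\int w^2\,d\theta$, while the potential is at most $2$. So the problem with zero Dirichlet data is coercive and has a unique solution. The function $h(s)=\|w(s,\cdot)\|_{L^2}$ satisfies
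$$\tfrac12(h^2)''\ge\int w\,w_{ss}\,d\theta\ge2h^2-C\|E\|\,h .$$
Evaluating at a maximum of $h$ gives $h\le C\|E\|$. ∎

Given $E\in C^{0,\beta}(M)$, we now define $PE\in C^{2,\beta}(M)$ and $\eta(E)\in\mathcal V_L$, both linear in $E$. Write $U=\Lambda^2\|E\|$.

**Step 1: solve on the necks.** Take $v$ from Lemma 4. The remainder $E-\mathcal J(\chi v)$ is $O_0(\|E\|)$ and vanishes for $r\le2R$.

**Step 2: solve on $\Sigma$.** Restrict the remainder to the sheet $\pm$, extend it by zero to $\Sigma$, and solve
$$r^2\mathcal Lu^\pm=E-\mathcal J(\chi v)\quad\text{on }\Sigma. \tag{12}$$
Green's formula gives
$$|u^\pm(y)|\lesssim\|E\|\sum_{p\in L}\int_{\{d_p\ge R\}}(1+|\log d_y|)\,d_p^{-2}\lesssim U .$$
For the last inequality, split each integral into the regions $d_y\le R$ and $d_y\ge R$.

Let $\ell^\pm$ be the 1-jet of $u^\pm$ at $p$. Schauder estimates at scale $\max(r,R)$ give $|u^\pm|_2\lesssim U$ everywhere, and
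$$|\ell^\pm(0)|+R|\nabla\ell^\pm|\lesssim U,\qquad|u^\pm-\ell^\pm|_2\lesssim U\,r^2/R^2\quad(r\le4R). \tag{13}$$

**Step 3: join the sheets.** Define affine functions $\eta_p$ and $\kappa_p$ by
$$\ell^\pm=\eta_p\pm\kappa_p ,$$
and set $\eta(E)=(\eta_p)_{p\in L}$.

The part $\pm\kappa_p$ extends across the neck as an infinitesimal rigid motion. Indeed, $Y=(-z\nabla\kappa_p,\ \kappa_p(x))$ is a Euclidean Killing field. So on the catenoid the function
$$k=c^{-1}\,Y\cdot n=c^{-1}\big(\kappa_p(x)\tanh s+\tau_p\,s\operatorname{sech}s\ \nabla\kappa_p\cdot\hat x\big)$$
satisfies $\mathcal Jk=0$. By (13), $k=O_2(U)$ on the neck, and $k=\pm\kappa_p+O_2(\tau U)$ for $R\le r\le4R$. Define
$$PE=\chi\,(v+k)+\psi\,(u^\pm-\chi\ell^\pm).$$
Then
$$|PE|_2\lesssim\Lambda^2\|E\|. \tag{14}$$

**Lemma 5.** If $\sup|\phi|_2\le\Lambda^{10}\tau^2$, then for all $E$,
$$\|D\mathcal H(\phi)PE-E-W(\eta(E))\|\le\tfrac12\|E\|.$$

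*Proof.* For $r\ge R$ we have $PE=\chi v+u^\pm-\chi\eta_p+O_2(\tau U)$. By (8), $r^2\mathcal L(\chi v)=\mathcal J(\chi v)+O_0(\tau U)$ there. So (12) gives
$$r^2\mathcal L(PE)=E+W(\eta(E))+O_0(\tau U).$$

For $r\le R$ we have $\mathcal J(PE)=E+\mathcal J\big(\psi(u^\pm-\ell^\pm)\big)$. Where $|s|\le2$, the last term is $O_0(\tau U)$ by (13). Where $|s|\ge2$, use (8), (13) and $\mathcal Lu^\pm=0$: the last term equals $-r^2\mathcal L\ell^\pm+O_0(\tau U)$, which is $O_0(\tau U)$ by (6). By (7), $W(\eta(E))=O_0(\tau U)$ too. So for $r\le R$,
$$\mathcal J(PE)=E+W(\eta(E))+O_0(\tau U).$$

Combine these two formulas with Lemma 3(b) and (14). On all of $M$,
$$|D\mathcal H(\phi)PE-E-W(\eta(E))|_0\lesssim\Lambda^{14}\min(r,R)\,\|E\| .$$
Since $r\ge\tau/\Lambda$, we have $(R/r)^{3/2}\,r\le\Lambda\tau^{1/4}$. So the norm in the lemma is $O(\Lambda^{15}\tau^{1/4})\|E\|$, and $\Lambda^{15}\tau^{1/4}\le\tau^{1/10}$. ∎

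## 5. Proof of Theorem 1

### The fixed point

On the ball $\|E\|\le\Lambda^7\tau^2$, define
$$\mathcal T(E)=E-\mathcal H(PE)+W(\mu+\eta(E)).$$
By (14) and Lemma 5, $\|D\mathcal T\|\le\frac12$ on this ball. By Lemma 3(a), $\|\mathcal T(0)\|\lesssim\Lambda^6\tau^2$. So $\mathcal T$ has a unique fixed point $E$ in the ball, and $\|E\|\lesssim\Lambda^6\tau^2$.

Put $\phi=PE$ and $\eta=\eta(E)$. Then
$$\mathcal H(\phi)=W(\mu+\eta),\qquad|\phi|_2+|\eta_p(0)|+R|\nabla\eta_p|\lesssim\Lambda^8\tau^2. \tag{15}$$
In particular, $|\eta|\le\Lambda^9\tau^{3/2}\le\tau^{7/5}$.

To prove continuity, let admissible configurations converge to an admissible one. Their fixed points $E$ are bounded in $C^{0,\beta}$, and the associated $v$ and $u^\pm$ are bounded in $C^{2,\beta}$. By Arzelà–Ascoli, every subsequence has a further subsequence along which they converge in $C^0$ and $C^2$ respectively, in the charts of §2. The linear problems defining $v$ and $u^\pm$ are uniquely solvable. So the limit of $E$ is a fixed point of the limiting map $\mathcal T$, and it lies in the ball. By uniqueness of that fixed point, $\eta$ is continuous.

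Now assume $\mu+\eta=0$. By (15), $X+\phi\xi$ is a minimal immersion, and $\phi$ is smooth by elliptic regularity. Let $\breve M$ be its image.

### Shape and embeddedness

Statements 1 and 3 follow from (5) and (15), since $\mu=-\eta$.

On a neck, $\xi$ is tangent to the half-planes $\theta=\text{const}$. For $r\le R$, the surface meets each such half-plane in a curve
$$(\varrho(s),z(s))=\tau_p\big[(\cosh s,\ s)+O_2(\Lambda^9\tau)\big],$$
where $\varrho=|x|$, and $\varrho=\tau_p\cosh s$ for $|s|\ge1$. Hence $z'>0$ and $\varrho''>0$.

So $\varrho$ has a unique minimum $\varrho_0(\theta)$, at which the curve is vertical. The function $\varrho_0$ is smooth by the implicit function theorem, and $|\varrho_0-\tau_p|\le\varepsilon$. Each radius in $(\varrho_0,R]$ is attained exactly twice, at different heights. Put $\breve D_p=\{|x|<\varrho_0(\theta)\}$.

For $r\ge R$ the two sheets are disjoint, because $\varphi\ge\tau^{3/2}>\varepsilon$ there. For $r\ge\Lambda^{-3}$ this inequality is part of (1). For $R\le r\le\Lambda^{-3}$ it follows from (4):
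$$\varphi\ge\tau_p\log(2R/\tau_p)-\tau^{7/5}-O(\tau\Lambda^{-2})\ge\tau_p .$$
This proves embeddedness and statements 2 and 4.

### Area

On $\breve M$ put
$$t=|\langle\nu_{\breve M},\partial_z\rangle|,\qquad\sigma=|z|^3+|z|(1-t^2).$$
Let $\omega$ be the ratio of the area elements of $g_z$ and $g_0$. Since $\Sigma$ is minimal and $\mathcal L1=V$,
$$\operatorname{div}\partial_z=\partial_z\log\omega=-Vz+O(z^2),\qquad\omega=1-\tfrac12Vz^2+O(|z|^3).$$

The projection $\breve M\to\breve\Sigma$ is two-to-one almost everywhere and has Jacobian $t/\omega$. Therefore
$$2|\breve\Sigma|=\int_{\breve M}\big(t+\tfrac12Vz^2+O(\sigma)\big).$$
Since $\nabla^2z(\partial_z,\cdot)=0$, we have $\nabla^2z(\nu_{\breve M},\nu_{\breve M})=O(1-t^2)$. So minimality of $\breve M$ gives
$$0=\int_{\breve M}\operatorname{div}_{\breve M}(z\partial_z)=\int_{\breve M}\big(1-t^2-Vz^2+O(\sigma)\big).$$
Add half of the second identity to the first. Since $t+\frac12(1-t^2)=1-\frac12(1-t)^2$, we obtain
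$$|\breve M|=2|\breve\Sigma|+\frac12\int_{\breve M}(1-t)^2+O\Big(\int_{\breve M}\sigma\Big). \tag{16}$$

We now estimate the terms. By (4) and statements 1 and 3, we have $|z|\lesssim\Lambda^2\tau$ and $1-t^2\lesssim\Lambda^4\tau^2/r^2$ on all of $\breve M$. Hence
$$\int_{\breve M}\sigma\lesssim|L|\,\Lambda^6\tau^3,\qquad\int_{\{r\ge R\}}(1-t)^2\lesssim|L|\,\Lambda^8\tau^3 .$$

Put $\delta=\Lambda^9\tau$. Where $r\le R$, the metric coefficients are Euclidean up to $O(|z|+r^2)=O(\tau)$, and $|\phi|_2/r\lesssim\delta$. So $t=|\tanh s|+O(\delta)$, and the area element is $(1+O(\delta))\,r^2\,ds\,d\theta$. Since $(1-|\tanh s|)\,r=\tau_pe^{-|s|}$, this part of the neck at $p$ contributes
$$\frac12\iint\big(\tau_pe^{-|s|}+O(\delta r)\big)^2(1+O(\delta))\,ds\,d\theta=\pi\tau_p^2+O(\Lambda^{18}\tau^3).$$

Finally, $|\breve D_p|=\pi\tau_p^2+O(\Lambda^9\tau^3)$. Substituting in (16),
$$|\breve M|=2|\Sigma|-2\pi\sum_p\tau_p^2+\pi\sum_p\tau_p^2+O\big(|L|\,\Lambda^{18}\tau^3\big).$$
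Since $a\le1/100$, we have $\Lambda^{19}\tau^3\le\tau_p^{11/4}$ for every $p$. This proves statement 5 and completes the proof of Theorem 1. ∎

## 6. Comparison with the formulation in [KM]

This section only translates the result into the notation of [KM], where $\alpha>0$ is a small fixed constant. Take $a=\alpha/99$.

**Hypotheses.** Assumption 5.2 of [KM] provides a continuous family with isomorphisms $Z_\zeta$ satisfying (2). Through their Convention 3.15 it requires, among other things,
$$\tau\le\tau_p^{1-\alpha/100},\qquad\operatorname{dist}(p,q)>\tau_p^{\alpha/100},\qquad\varphi\ge\tau^{1+\alpha/5}\ \text{ outside }\textstyle\bigcup_pD_p(\tau_p^\alpha).$$
These imply (1). Theorem 2 does not need their other uniformity assumptions.

**Conclusions.** Statements 1–5 give parts (i)–(v) of their Theorem A. Since $\varepsilon\le\tau_p^{17/9}$, statement 2 gives their bounds $\tau_p(1\pm\tau_p^{8/9})$ for the holes. Statement 5 improves their area error $\tau_p^{5/2}|\log\tau_p|$.

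**The normal graph estimate.** Their Theorem 5.7 also writes $\breve M$ as the normal graph of a function $\phi'$ over an initial surface $M'$ depending on a small parameter $\kappa\in\mathcal V_L$.

- For $r\le2\tau_p^\alpha$, the surface $M'$ is the catenoid raised by $\kappa_p(0)$ and tilted by $\nabla\kappa_p$.
- For $r\ge3\tau_p^\alpha$, it consists of the graphs $\pm(\varphi+v_\pm)$. The auxiliary functions $v_\pm$ have size $O(\Lambda^3(|\mu|+|\kappa|))$.
- In between, it interpolates by a cutoff.

As in [KM], $M'$ is taken to be controlled in $C^{3,\beta}$ at scale $r$, since a normal graph costs one derivative. Their estimate follows if, as $\tau\to0$,
$$|\phi'|_2\ll\tau^{1+\alpha/4}\max\big(r^{3/2},\ \tau_p^{(1-\alpha)/2}r^{1/2}\big),\qquad|\phi'^{(1)}|_2\ll\tau^{1+\alpha/4}r^{3/2}. \tag{17}$$
The second bound is required only on the catenoidal part.

Choose $\kappa$ from Step 3 of §4, evaluated at the fixed point. Then $|\kappa_p(0)|+R|\nabla\kappa_p|\le\varepsilon$, so $\kappa$ lies in their allowed range. By Schauder estimates, $|\phi|_3\lesssim\varepsilon$.

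For $r\le R$, the surfaces are $\breve M=X+\phi\xi$ and $M'=X+Y+O(\varepsilon^2r/R^2)$. In the rescaled metric (9), $\phi'$ is to first order the Euclidean normal component of their difference. Hence
$$\phi'=c\,(\phi-k)+O_2(\varepsilon r+\varepsilon^2/r)=c\,\big(v+\psi(u^\pm-\ell^\pm)\big)+O_2\big(\varepsilon(r/R)^{3/2}\big).$$
Lemma 4 and (13) now give $|\phi'|_2\lesssim\varepsilon$ and $|\phi'^{(1)}|_2\lesssim\Lambda^9\tau^{5/4}r^{3/2}$. Because $10a<\alpha/4$, we have $\varepsilon\ll\tau^{1+\alpha/4}\tau_p^{1-\alpha/2}$ by a power of $\tau$. So (17) holds in this region.

For $r\ge R$, both surfaces are graphs of small slope. By (4) and statement 3, the heights of $\breve M$ differ from those of the moved catenoid by $O(\varepsilon r/R+\Lambda^4\tau r^2)$ for $r\le3\tau_p^\alpha$. They differ from $\pm(\varphi+v_\pm)$ by $O(\Lambda^3\tau^{7/5})$ for $r\ge2\tau_p^\alpha$. For small $\alpha$ this gives $|\phi'|_2\lesssim\Lambda^4\tau^{1+\alpha/2}r^{3/2}$, and (17) follows.

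## Appendix. A condition such as (3) is necessary

This appendix is not used in the proof. Read literally, [KM, Assumption 5.2] allows $B=\{0\}$, in which case (2) says only that $\mu=0$. We show that this does not suffice.

On $(\mathbb R^2/\mathbb Z^2)\times(-\frac12,\frac12)$ take
$$g=dz^2+\big(1-z^2+z^4h(x_1)\big)|dx|^2,\qquad h(x_1)=\sum_{j\ge1}e^{-2^j}\sin(2\pi2^jx_1).$$
The torus $\Sigma=\{z=0\}$ is totally geodesic, and $\mathcal L=\Delta+2$ is invertible.

For $m=2^j$, give the lattice $L=(\frac1m\mathbb Z/\mathbb Z)^2$ equal weights $\tau$. Then $\varphi=\tau\Phi$, where
$$\Phi(x)=\pi m^2+\Psi(mx),\qquad\Psi(y)=\sum_{k\in\mathbb Z^2\setminus0}\frac{2\pi\,e^{2\pi ik\cdot y}}{2m^{-2}-4\pi^2|k|^2}.$$
The function $\Psi-\log\operatorname{dist}(\cdot,\mathbb Z^2)$ is bounded uniformly in $m$. By symmetry $\nabla\mu_p=0$. There is exactly one $\tau$ for which $\mu=0$, and it satisfies $|\log\tau+\pi m^2|\le C\log m$.

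For large $m$, this one-point family satisfies the printed hypotheses, with their separation radii equal to $1/(100m)$. Indeed, powers of $m$ are negligible against powers of $\tau$, and $\Phi\ge(1-\alpha)\pi m^2-C\log m$ for $r\ge\tau^\alpha$.

Suppose $\breve M$ is as in [KM, Theorem 5.7]. Over $\{r\ge3\tau^\alpha\}$ its sheets have heights $\pm\varphi+O(\tau^{1+\alpha/5})$ and slopes $O(\tau^{1/2})$. The rest of $\breve M$ has area $O(\tau^{2\alpha})$ and height $O(\tau)$. With $t$ as in §5, minimality gives
$$0=\int_{\breve M}\operatorname{div}_{\breve M}\partial_{x_1}=\int_{\breve M}\frac{z^4h'\,(1+t^2)}{2(1-z^2+z^4h)}=2\tau^4\int_\Sigma\Phi^4h'+O(\tau^{4+\alpha/5}).$$

By periodicity, the frequencies of $h$ below $m$ contribute nothing to $\int_\Sigma\Phi^4h'$. Those above $m$ contribute at most $Cm^9e^{-2m}$. The frequency $m$ contributes
$$2\pi me^{-m}\cdot4(\pi m^2)^3\Big(-\frac1{2\pi}+o(1)\Big)=-(4\pi^3+o(1))\,m^7e^{-m}.$$
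Since $\tau^{\alpha/5}\le e^{-\alpha m^2/2}$, this is a contradiction for large $m$.
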